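\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\he}{h_{\mathrm{ex}}}
\newcommand{\lep}{|\log\varepsilon|}
\newcommand{\lti}{L^{2,\infty}}
\newcommand{\np}{\nabla^\perp}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{A Short Proof of the Lorentz Space Estimate for the Ginzburg-Landau Energy with Applied Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tice proved a lower bound with remainder for the Ginzburg-Landau energy of configurations with $n$ vortices, $1\ll n\ll\he$, and deduced that their covariant gradient is $O(n)$ in the Lorentz space $\lti$. We give a short proof under the same hypotheses. Inside the vortex balls we follow only $n$ marked units of degree through the ball growth. The rest of the energy is obtained by completing one square, on the whole domain, with a sum of truncated Green's functions. For almost minimizers the proof also gives the exact limit of the normalized $\lti$ norm.
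\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain. The state of a superconductor occupying $\Omega$ is described by an order parameter $u:\Omega\to\mathbb C$ and a magnetic potential $A:\Omega\to\R^2$. In an applied field $\he$ its energy is
\begin{equation}
G_\ep(u,A)=\frac12\int_\Omega|\nabla_Au|^2+|\curl A-\he|^2+\frac{(1-|u|^2)^2}{2\ep^2},\qquad\nabla_A=\nabla-iA.
\end{equation}
We write $F_\ep(u,A)$ for the same expression with $\he=0$, and $F_\ep(|u|)=F_\ep(|u|,0)$. The vorticity is $\mu(u,A)=\curl(iu,\nabla_Au)+\curl A$, where $(\cdot,\cdot)$ is the real scalar product of $\mathbb C$.

Near a vortex, $|\nabla_Au|$ behaves like the inverse of the distance to the core. Its $L^2$ norm therefore diverges as $\ep\to0$, but one may hope to bound the weaker norm
\begin{equation}\label{norm}
\|f\|_{\lti}=\sup_{E\subset\Omega,\ |E|>0}|E|^{-1/2}\int_E|f|\ \le\ \|f\|_{L^2}
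\end{equation}
by the number of vortices. Such a bound is the main theorem of \cite{T}. Our purpose is to prove that theorem more simply.

\subsection{Earlier results}

Vortices are counted by the ball construction of Jerrard \cite{J} and Sandier \cite{Sa}. Sandier and Serfaty \cite[Chapter 9]{SS} used it to expand the energy to order $n^2$ when the number $n$ of vortices satisfies $1\ll n\ll\he$. Serfaty and Tice \cite{ST} showed that the lower bound in the balls has a remainder $\int|\nabla_Au-iuY|^2$, where $Y$ is an explicit vector field. They estimated $\|Y\|_{\lti}$ by the degrees and the energy excess. This estimate is delicate, because many vortices of opposite signs may cancel while the balls grow.

Tice \cite{T} combined these two works. He divided the exterior of the balls into three regions, depending on two auxiliary parameters, and extracted a remainder from the argument of \cite{SS} in each of them. In two of the regions this requires weak limits of the current. We know of no other proof of his theorem.

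Later, Serfaty and Tice \cite{ST2} treated point charges of one sign. They used a field of unit strength on each annulus, and bounded its squared norm by a multiple of the number of \emph{initial} balls. Related weak-type estimates for maps into manifolds are in \cite{MRV,VV}.

\subsection{The intermediate regime}

We keep the notation of \cite{T}. Let $\xi_0$ and $G_a$, for $a\in\Omega$, vanish on $\partial\Omega$ and solve
\[
-\Delta\xi_0+\xi_0+1=0,\qquad-\Delta G_a+G_a=2\pi\delta_a .
\]
As in \cite{T}, we assume that $\xi_0$ attains its minimum $\underline{\xi_0}<0$ at a single point $p$, and that $Q(x)=D^2\xi_0(p)x\cdot x$ is positive definite. Set
\[
A'=A-\he\np\xi_0,\qquad J_0=\tfrac12\|\xi_0\|_{H^1}^2,\qquad S_\Omega(x,a)=G_a(x)+\log|x-a|.
\]

The ball construction, recalled in Section \ref{secballs}, produces small balls $\B'$ of total radius $r'=C\ep^{\alpha/2}$, with $\alpha$ as in (H1) below. It then grows them into large balls $\B$ of total radius $r=\he^{-1/2}$. Let $n'$ and $n$ be the respective sums of the absolute values of the degrees. We consider $C^1$ configurations $(u_\ep,A_\ep)$ such that, as $\ep\to0$:
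\begin{enumerate}
\item[(H1)] $F_\ep(u_\ep,A_\ep')\le\ep^{\alpha-1}$ and $10\le\he\le C\ep^{-\beta}$, where $\frac23<\alpha<1$ and $0<\beta<\frac{3\alpha}2-1$;
\item[(H2)] $1\ll n\ll\he$;
\item[(H3)] $\he\le C\lep$ or $n'=n$;
\item[(H4)] $G_\ep(u_\ep,A_\ep)\le f_\ep(n)+C_0n^2$ for some $C_0\ge0$.
\end{enumerate}
Here, with $\ell=\sqrt{n/\he}$,
\begin{equation}\label{fep}
f_\ep(n)=\he^2J_0+\pi n\log\frac\ell\ep+2\pi n\he\underline{\xi_0}+\pi n^2\Big(\log\frac1\ell+S_\Omega(p,p)\Big).
\end{equation}
We denote by $\tilde\mu(u,A)$ the image of $\mu(u,A)$ under $x\mapsto(x-p)/\ell$. For a probability measure $m$ on $\R^2$ we put
\[
I(m)=-\pi\iint\log|x-y|\,dm(x)\,dm(y)+\pi\int Q\,dm .
\]

\subsection{Main result}

\begin{thm}\label{main}
Assume (H1)--(H4), and let $X_\ep$ be the explicit vector field \eqref{X}.

1. Up to extraction, $\tilde\mu(u_\ep,A_\ep)/(2\pi n)$ converges in $(C_c^{0,1}(\R^2))^*$ to a probability measure $\mu_*$. Along any subsequence with limit $\mu_*$,
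\begin{equation}\label{lower}
G_\ep(u_\ep,A_\ep)-f_\ep(n)\ge n^2I(\mu_*)+\frac{n^2}{20}\int_\Omega\Big|\frac1n\nabla_{A_\ep'}u_\ep-iu_\ep X_\ep\Big|^2+o(n^2).
\end{equation}

2. There is a constant $C_\Omega$, depending only on $\Omega$, such that for small $\ep$
\begin{equation}\label{lorentz}
\|X_\ep\|_{\lti}\le C_\Omega,\qquad\frac1n\|\nabla_{A_\ep'}u_\ep\|_{\lti}\le C_0+C_\Omega .
\end{equation}
\end{thm}

For $\he\le C\lep$ this is the main theorem of \cite{T} (Theorem 4 there), with $1/20$ in place of $1/36$. Hypotheses (H1)--(H4) are the more general ones of \cite[Theorems 7 and 8]{T}. The proof also gives the following.

\begin{thm}\label{sharp}
Suppose in addition that $G_\ep(u_\ep,A_\ep)\le f_\ep(n)+n^2I(\mu_*)+o(n^2)$ along a subsequence with limit $\mu_*$. Then along it $\frac1n\curl A_\ep'\to G_p$ in $L^2(\Omega)$, and
\[
\frac1n\|\nabla_{A_\ep'}u_\ep\|_{\lti}\longrightarrow\|\nabla G_p\|_{\lti}.
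\]
\end{thm}

The convergence of the magnetic field and the lower bound for the norm are in \cite[Theorem 8]{T}. The upper bound given there contains an extra additive constant.

\subsection{Method}

Our field is $X_\ep=(Y-\np H)/n$, and each of its two terms accounts for one simplification.

To define $Y$ we place $n$ marks in the final balls and pass them backwards through the growth. We put the unit field of \cite{ST2} on the marked annuli only. Then $|Y|\le2/\dist(\cdot,\Sigma)$ for a set $\Sigma$ of at most $n$ points, so $\|Y\|_{\lti}\le4\sqrt{\pi n}$ however many vortices have cancelled. This replaces Section 6 of \cite{ST}, as well as the bound on the energy excess in the balls that \cite{T} needs in order to apply it.

The function $H$ is a sum of truncated Green's functions. Completing the square with $\np H$ on all of $\Omega$ reduces the remaining energy to a finite sum with a coercive kernel. Both the concentration of the vortices and the term $I(\mu_*)$ are read from this sum. We need no division into regions, no limits of currents, and no result of \cite[Chapter 9]{SS}.

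Several ideas are borrowed. Completing the square on annuli, and splitting $|u|^2$ at the level $|u|=1/2$, come from \cite{ST}. Completing it with a global potential appears in \cite[Section 2]{T}, following \cite[Chapter 1]{BBH}. The splitting of the energy by $\xi_0$ and the use of two sizes of balls are from \cite{SS}. Truncating the logarithmic kernel is a standard device of potential theory \cite{SaT,Se}. The results that we quote without proof are the three classical facts (F1)--(F3) below and linear elliptic regularity.

\subsection{Plan}

Section \ref{secin} constructs $Y$ and bounds the energy in the balls. Section \ref{secout} constructs $H$ and proves a lower bound on all of $\Omega$. Section \ref{secend} compares that bound with (H4) and proves both theorems.

\section{Square completion in the vortex balls}\label{secin}

In this section we prove the lower bound in the balls, with a remainder whose vector field has $\lti$ norm $O(\sqrt n)$.

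\subsection{Definitions and notation}

From now on (H1)--(H3) hold, $\ep$ is small, and we write $(u,A)$ for $(u_\ep,A_\ep)$. The positive constants $C$ and $c$ do not depend on $\ep$, while $C_\Omega$ and $c_\Omega$ depend only on $\Omega$. Let
\[
\rho=|u|,\qquad h=\curl A',\qquad w=\rho^{-2}(iu,\nabla_{A'}u),
\]
with $w=0$ where $u=0$. If locally $u=\rho e^{i\varphi}$, then $w=\nabla\varphi-A'$. Hence for every vector field $Z$,
\begin{equation}\label{polar}
|\nabla_{A'}u-iuZ|^2=|\nabla\rho|^2+\rho^2|w-Z|^2\quad\text{a.e.}
\end{equation}
We also set $\Omega_\ep=\{x\in\Omega:\dist(x,\partial\Omega)>\ep\}$ and
\[
\delta=\ep^{\alpha/4},\qquad M=1+F_\ep(|u|)\le2\ep^{\alpha-1},\qquad\eta=1+r^2\|h\|_{L^2}^2 .
\]

A \emph{collection} is a finite set of disjoint closed balls. Its radius is the sum of their radii, and we use the same letter for a collection and its union. For a ball $B\subset\Omega$ we write $r(B)$ for the radius, $a_B$ for the center, and $d_B=\deg(u,\partial B)$.

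A \emph{growth process} is a family of collections $\B(t)$, $0\le t\le T$, with $T>0$, whose unions and radii increase with $t$, and such that $\B(t')=e^{t'-t}\B(t)$ whenever $(t,t']$ avoids a finite set of exceptional times. Here each ball is dilated about its own center. We use the following facts.

\begin{enumerate}
\item[(F1)] \emph{Merging and growth} (\cite[Theorem 4.2]{SS}, \cite[Lemmas 2.1 and 2.2]{ST}). Any finite family of closed balls is covered by a collection with the same total radius. Any collection starts a growth process, of any duration, whose radius at time $t$ is $e^t$ times the initial one.
\item[(F2)] \emph{Covering} (\cite[Proposition 4.8]{SS}). For $0<\zeta<1$, the set $\Omega_\ep\cap\{|\rho-1|\ge\zeta\}$ is covered by a collection of radius at most $C\ep M/\zeta^2$.
\item[(F3)] \emph{Jacobian estimate} (\cite{JS}, \cite[Theorem 6.1]{SS}). If a collection of radius $\varrho\in[\ep,1)$ covers $\Omega_\ep\cap\{|\rho-1|\ge\frac12\}$, then for Lipschitz $\phi$ vanishing on $\partial\Omega$,
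\[
\Big|\langle\mu(u,A'),\phi\rangle-2\pi\sum_{B\subset\Omega_\ep}d_B\phi(a_B)\Big|\le C\varrho\,\big(1+F_\ep(u,A')\big)\|\nabla\phi\|_{L^\infty}.
\]
\end{enumerate}

\subsection{Marked balls}

\begin{lem}\label{marks}
Consider a growth process of final radius $\varrho$. Let $U\subset\Omega$ be the union of some of its final balls, and suppose that $u\ne0$ in $U\setminus\B(0)$. Let $N$ be the sum of $|d_B|$ over these final balls. There is a bounded vector field $Y$, vanishing outside the annuli swept out in $U$, such that
\[
\|Y\|_{\lti}\le4\sqrt{\pi N}.
\]
Moreover, if $\mathcal A$ is the union of the annuli swept out between times $t_1$ and $t_2$, then
\begin{equation}\label{calib}
\int_{\mathcal A\cap U}\Big(Y\cdot w-\frac12|Y|^2\Big)\ge\pi N(t_2-t_1)-2\varrho\|h\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Give $|d_B|$ marks to each final ball $B\subset U$ and run time backwards. A ball keeps its marks while it shrinks. At an exceptional time it is replaced by the earlier balls $B_j$ that it contains. Since $|d_B|\le\sum_j|d_{B_j}|$, its marks can be shared so that $B_j$ receives at most $|d_{B_j}|$ of them. Thus at every time $t>0$ the marked balls have nonzero degrees, whose absolute values add up to at least $N$.

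For each marked ball $B\in\B(t)$, with $t>0$ not exceptional, set
\[
Y=\sgn(d_B)\,\frac{\tau}{r(B)}\quad\text{on }\partial B,
\]
where $\tau$ is the counterclockwise unit tangent. These circles fill finitely many disjoint annuli. Put $Y=0$ elsewhere.

Let $\Sigma$ be the set of centers of the initial balls in which the marks end up. It has at most $N$ points, and every marked ball contains one of them. Hence $|Y|\le2/\dist(\cdot,\Sigma)$, and for every measurable $E$,
\[
\int_E|Y|\le\int_0^\infty\min\Big(|E|,\frac{4\pi N}{y^2}\Big)dy=4\sqrt{\pi N|E|}.
\]

Finally, $\int_{\partial B}w\cdot\tau=2\pi d_B-\int_Bh$. On a marked circle this gives
\[
r(B)\int_{\partial B}\Big(Y\cdot w-\frac12|Y|^2\Big)\ge2\pi|d_B|-\pi-\int_B|h|\ge\pi|d_B|-2r(B)\|h\|_{L^2}.
\]
Sum over the marked balls and integrate in $t$. The area element is $r(B)\,d\mathcal H^1dt$, and the radius of $\B(t)$ is at most $e^{t-T}\varrho$, so we obtain \eqref{calib}.
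\end{proof}

\subsection{The vortex balls}\label{secballs}

Since $n$ depends on the balls, we recall how they are chosen. The construction is that of \cite[Chapter 4]{SS}, in the version of \cite[Proposition 4.3]{ST} used by \cite{T}. Its details matter only for Lemma \ref{balls}. The rest of the paper applies to any balls with the properties listed in that lemma.

By (F1) and (F2), some collection $\E$ of radius $R=C\ep^{\alpha/2}$ covers $\Omega_\ep\cap\{|\rho-1|\ge\delta\}$. Let $\tilde\Omega$ be $\Omega_\ep$ minus those balls of $\E$ that are not contained in $\Omega_\ep$. One selects three more collections.
\begin{enumerate}
\item[(a)] Cover $\tilde\Omega\cap\{|\rho-1|\ge\frac12\}$ by a collection of radius at most $C\ep M$, and grow it into a collection $\mathcal C$ of radius $3R$.
\item[(b)] For $0<\theta<1-\delta$, cover $\tilde\Omega\cap\{\rho\le\theta\}$ by a collection of radius less than both $C\ep M(1-\theta)^{-2}$ and $2R$, and grow it into a collection $\B_\theta$ of radius $2R$. Let $n_\theta$ be the sum of $|d_B|$ over its balls contained in $\tilde\Omega$. Choose $\bar\theta$ minimizing $n_\theta$.
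\item[(c)] Among collections $\mathcal K$ of radius $2R$, choose one that maximizes $\frac12\int_{(\mathcal K\cap\tilde\Omega)\setminus\E}|w|^2$ to within $\eta$.
\end{enumerate}
Merging $\E$, $\mathcal C$, $\B_{\bar\theta}$ and $\mathcal K$ gives $\B'$, of radius $r'=8R$. By (H1), $r'\ll r$, and growing $\B'$ to radius $r$ gives $\B$. A ball of $\B'$ or $\B$ is called \emph{interior} if it lies in $\Omega_\ep$. The numbers $n'$ and $n$ are the sums of $|d_B|$ over the interior balls, so $n\le n'$. We write $V'=\B'\cap\Omega_\ep$ and $V=\B\cap\Omega_\ep$.

\begin{lem}\label{balls}
Let $L=\log\frac{r'}{\ep M}$. The following hold.

1. $|\rho-1|<\delta$ in $\Omega_\ep\setminus V'$.

2. There is a growth process that reaches $\B'$ after a time at least $L-C$, and reaches $\B$ after a further time $\log(r/r')$. In the interior balls of $\B$ we have $|\rho-1|<\frac12$ outside the initial balls of this process.

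3. For $0<\theta<1-\delta$,
\begin{equation}\label{level}
\frac12\int_{V'\cap\{\rho>\theta\}}|w|^2\ge\pi n'\big(L+2\log(1-\theta)-C\big)-C\eta .
\end{equation}
\end{lem}

\begin{proof}
Item 1 holds because $\B'$ covers $\E$. For the same reason every interior ball lies in $\tilde\Omega$. For item 2, take the growth in (a), jump from $\mathcal C$ to $\B'$, and continue to $\B$.

For item 3, additivity of the degree gives $n_\theta\ge n_{\bar\theta}\ge n'$. Apply Lemma \ref{marks} to the growth in (b) and use $\frac12|w|^2\ge Y\cdot w-\frac12|Y|^2$. This yields \eqref{level} with $\B_\theta\cap\tilde\Omega$ in place of $V'$. The part of that set inside $\E$ is contained in $V'$. By (c), the part outside $\E$ may be replaced, at a cost $\eta$, by $(\mathcal K\cap\tilde\Omega)\setminus\E$. This last set lies in $V'\cap\{\rho>\theta\}$.
\end{proof}

\subsection{Lower bounds in the balls}

From now on $Y$ is the field given by Lemma \ref{marks} for the process of item 2, with $U$ the union of the interior balls of $\B$. It vanishes outside $V$, and
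\begin{equation}\label{Y}
\|Y\|_{\lti}\le4\sqrt{\pi n},\qquad\tfrac12\le\rho\le\tfrac32\ \text{ where }Y\neq0 .
\end{equation}

\begin{prop}\label{inner}
We have
\begin{equation}\label{innereq}
\frac12\int_V\rho^2|w|^2\ge\frac1{18}\int_V\rho^2|w-Y|^2+\pi n\log\frac r{\ep M}+\frac12(n'-n)\lep-C(n+\eta).
\end{equation}
\end{prop}

\begin{proof}
On $V$ write $\rho^2=\gamma+\gamma'$, where $\gamma'=0$ outside $V'$ and
\[
\gamma'=\int_{1/2}^{1-\delta}2\theta\,\mathbf 1_{\{\rho>\theta\}}\,d\theta=\Big(\min(\rho,1-\delta)^2-\frac14\Big)_+\le\frac34\rho^2\quad\text{in }V'.
\]
Let $\kappa=\frac14$ in $V'$ and $\kappa=(1-\delta)^2$ in $V\setminus V'$. Then $\gamma\ge\rho^2/4$ throughout $V$, and $\gamma\ge\kappa\ge\rho^2/9$ where $Y\ne0$. Therefore
\[
\frac12\gamma|w|^2\ge\frac1{18}\rho^2|w-Y|^2+\kappa\Big(Y\cdot w-\frac12|Y|^2\Big)\quad\text{in }V.
\]
Apply \eqref{calib} to the two stages of the growth, and bound $\frac12\int\gamma'|w|^2$ by integrating \eqref{level} against $2\theta\,d\theta$. We find
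\[
\frac12\int_V\rho^2|w|^2-\frac1{18}\int_V\rho^2|w-Y|^2\ge\frac{\pi n}4(L-C)+(1-\delta)^2\pi n\log\frac r{r'}+n'\Lambda-C\eta,
\]
where $\Lambda=\pi\big((1-\delta)^2-\frac14\big)L-C$. Since $L\ge\frac\alpha2\lep-C$ and $\alpha>\frac23$, we have $\Lambda\ge\frac12\lep$. Writing $n'\Lambda=n\Lambda+(n'-n)\Lambda$, we see that the right side is at least
\[
(1-\delta)^2\pi n\log\frac r{\ep M}+\frac12(n'-n)\lep-C(n+\eta).
\]
As $\delta\lep\to0$, this proves \eqref{innereq}.
\end{proof}

\section{Lower bounds on the whole domain}\label{secout}

We now recover the interaction and confinement energies. We first replace the vorticity by $n$ unit charges, and then complete the square with a potential built from them. Since $\beta<\frac{3\alpha}2-1$ and hence $2\beta<\frac{1+\alpha}2$, hypothesis (H1) gives
\begin{equation}\label{small}
r'\big(1+F_\ep(u,A')\big)=o(\he^{-1}),\qquad\|1-\rho^2\|_{L^2}\le2\ep^{(1+\alpha)/2}=o(\he^{-2}).
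\end{equation}
In particular $\int_V\rho^2\le Cr^2$.

\subsection{Reduction to $n$ charges}

\begin{lem}\label{charges}
There are points $a_1,\dots,a_n\in\Omega$, not necessarily distinct, and signs $\sigma_i=\pm1$ such that, for every Lipschitz $\phi$ vanishing on $\partial\Omega$,
\begin{equation}\label{jac}
\Big|\langle\mu(u,A'),\phi\rangle-2\pi\sum_{i=1}^n\sigma_i\phi(a_i)\Big|\le\big(o(\he^{-1})+Cr(n'-n)\big)\|\nabla\phi\|_{L^\infty}.
\end{equation}
The same estimate holds for $\mu(u,A)$.
\end{lem}

\begin{proof}
Apply (F3) to $\B'$ and use \eqref{small}. This replaces $\mu(u,A')/2\pi$ by $n'$ signed unit charges at the centers of the small balls. In each interior ball $B\in\B$, keep $|d_B|$ charges having the sign of $d_B$. These are the $\sigma_i\delta_{a_i}$.

The other charges in $B$ form opposite pairs at distance at most $2r$. The charges in the remaining balls of $\B$ are within $2r+\ep\le3r$ of $\partial\Omega$. So each of the $n'-n$ discarded charges costs at most $Cr\|\nabla\phi\|_{L^\infty}$.

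The last assertion follows from \eqref{small} and $\mu(u,A)-\mu(u,A')=\he\curl\big((1-\rho^2)\np\xi_0\big)$.
\end{proof}

\subsection{The potential and the interaction energy}

Fix a closed disc $D\subset\Omega$ centered at $p$ and depending only on $\Omega$. Let
\[
P=\{i:\sigma_i=1,\ a_i\in D\},\qquad k=\#P,\qquad s=\ell^2+\sqrt{r\ell}.
\]
Since $\ell\to0$ and $r/\ell=n^{-1/2}\to0$, we have $r\ll s\ll\ell$. Define
\begin{equation}\label{X}
g_i=\min\Big(G_{a_i},\log\frac1s\Big),\qquad H=\sum_{i\in P}g_i,\qquad Z=Y-\np H,\qquad X_\ep=\frac Zn .
\end{equation}

By elliptic regularity, $a\mapsto S_\Omega(\cdot,a)$ is continuous from $D$ into $C^1(\overline\Omega)$. For $i\in P$ it follows that $|\nabla g_i|\le C_\Omega/|x-a_i|$ and that $g_i$ is constant on $B(a_i,c_\Omega s)$. Thus
\begin{equation}\label{H}
\|\nabla H\|_{\lti}+\|H\|_{L^2}\le C_\Omega n,\qquad\|\nabla H\|_{L^\infty}\le\frac{Cn}s=o\Big(\frac nr\Big).
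\end{equation}
Because $s\ge\ell^2$ and $n=\ell^2\he$, we also have
\begin{equation}\label{Hsup}
0\le H\le2n\log\frac1\ell=o(\he).
\end{equation}

The charges of $P$ are described at scale $\ell$ by the measure
\[
m_\ep=\frac1n\sum_{i\in P}\delta_{b_i},\qquad b_i=\frac{a_i-p}\ell .
\]
For $x,y\in(D-p)/\ell$, set $q_\ep(x)=\ell^{-2}\big(\xi_0(p+\ell x)-\underline{\xi_0}\big)$ and
\[
K_\ep(x,y)=\min\Big(S_\Omega(p+\ell x,p+\ell y)-\log|x-y|,\ \log\frac\ell s\Big)-S_\Omega(p,p)+q_\ep(x)+q_\ep(y).
\]
The minimum of $\xi_0$ is unique and nondegenerate, so $q_\ep(x)\ge c_\Omega|x|^2$. Consequently
\begin{equation}\label{coercive}
K_\ep(x,y)\ge c_\Omega(|x|^2+|y|^2)-C_\Omega .
\end{equation}

\begin{lem}\label{interaction}
We have
\begin{multline*}
2\pi\sum_{i=1}^n\sigma_i(H+\he\xi_0)(a_i)-\frac12\|H\|_{H^1}^2\ge2\pi n\he\underline{\xi_0}+\pi n^2\Big(\log\frac1\ell+S_\Omega(p,p)\Big)\\
+\pi n^2\iint K_\ep\,dm_\ep\,dm_\ep+c(n-k)\he .
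\end{multline*}
\end{lem}

\begin{proof}
Let $i,j\in P$. The Lipschitz function $g_i$ is the minimum of two supersolutions of $-\Delta+1$, so it is a supersolution. The function $G_{a_j}-g_j\in W^{1,1}$ is nonnegative and compactly supported in $\Omega$. Using it as a test function gives
\[
\int_\Omega\nabla g_i\cdot\nabla g_j+g_ig_j\le\int_\Omega\nabla g_i\cdot\nabla G_{a_j}+g_iG_{a_j}=2\pi g_i(a_j).
\]
Hence $\frac12\|H\|_{H^1}^2\le\pi\sum_{j\in P}H(a_j)$.

If $i\notin P$, then
\[
\sigma_i(H+\he\xi_0)(a_i)\ge\he\underline{\xi_0}+c\he .
\]
For $\sigma_i=1$ this holds because $a_i\notin D$ and $H\ge0$. For $\sigma_i=-1$ it follows from $\xi_0\le0$, $\underline{\xi_0}<0$ and \eqref{Hsup}. The left side in the lemma is therefore at least
\[
\pi\sum_{i,j\in P}g_i(a_j)+2\pi n\sum_{i\in P}q_\ep(b_i)+2\pi n\he\underline{\xi_0}+c(n-k)\he .
\]
By the definition of $K_\ep$,
\[
g_i(a_j)+q_\ep(b_i)+q_\ep(b_j)=\log\frac1\ell+S_\Omega(p,p)+K_\ep(b_j,b_i).
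\]
Since $n\ge k$ and $q_\ep\ge0$, we obtain the claim with $k^2$ in place of $n^2$ in front of $\log\frac1\ell+S_\Omega(p,p)$. The difference is at most $C(n-k)\,n\log\frac1\ell=(n-k)\,o(\he)$, and it is absorbed by decreasing $c$.
\end{proof}

\subsection{Synthesis}

The next inequality contains everything needed for both theorems. It does not use (H4).

\begin{prop}\label{master}
Under (H1)--(H3),
\begin{multline}\label{mastereq}
G_\ep(u,A)-f_\ep(n)\ge\frac1{20}\int_\Omega|\nabla_{A'}u-iuZ|^2+\frac14\int_\Omega(h-H)^2+\pi n^2\iint K_\ep\,dm_\ep\,dm_\ep\\
+\frac14(n'-n)\lep+c(n-k)\he+o(n^2).
\end{multline}
\end{prop}

\begin{proof}
\emph{Step 1: completing the square with $H$.} For Lipschitz $\phi$ vanishing on $\partial\Omega$, let
\[
W(\phi)=\frac12\int_\Omega\rho^2|w+\np\phi|^2+(h-\phi)^2 .
\]
Since $\langle\mu(u,A'),\phi\rangle=\int_\Omega h\phi-\rho^2w\cdot\np\phi$, expanding the squares gives
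\[
W(\phi)=W(0)-\langle\mu(u,A'),\phi\rangle+\frac12\|\phi\|_{H^1}^2-\frac12\int_\Omega(1-\rho^2)|\nabla\phi|^2 .
\]
We use this for $\phi=-\he\xi_0$ and for $\phi=H$. In both cases the last integral is $o(n^2)$, by \eqref{small} and \eqref{H}. The equation for $\xi_0$ gives $\curl A-\he=h+\he\xi_0$, so $G_\ep(u,A)=F_\ep(|u|)+W(-\he\xi_0)$. Therefore
\begin{equation}\label{split}
G_\ep(u,A)=\he^2J_0+F_\ep(|u|)+W(H)+\langle\mu(u,A'),H+\he\xi_0\rangle-\frac12\|H\|_{H^1}^2+o(n^2).
\end{equation}
Moreover $\|\nabla(H+\he\xi_0)\|_{L^\infty}\le C(n+\sqrt{\he})/r$. The error in \eqref{jac} for this test function is thus $o(n)+(n'-n)\,o(\he)$. By (H3),
\begin{equation}\label{replace}
\langle\mu(u,A'),H+\he\xi_0\rangle\ge2\pi\sum_{i=1}^n\sigma_i(H+\he\xi_0)(a_i)-\frac14(n'-n)\lep+o(n).
\end{equation}

\emph{Step 2: inserting the bound in the balls.} By \eqref{Y}, $\|Y\|_{L^1}\le|V|^{1/2}\|Y\|_{\lti}\le Cr\sqrt n$. Together with \eqref{H} and $\int_V\rho^2\le Cr^2$, this gives
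\begin{equation}\label{negl}
\int_V\rho^2|\nabla H|^2+\int_V\rho^2|Y||\nabla H|=o(n^2).
\end{equation}
We have the pointwise identity
\[
|w+\np H|^2=|w-Z|^2+\big(|w|^2-|w-Y|^2\big)+2Y\cdot\np H,
\]
whose last two terms vanish outside $V$. Multiply it by $\rho^2/2$, integrate, and use \eqref{innereq} and \eqref{negl}:
\begin{multline*}
\frac12\int_\Omega\rho^2|w+\np H|^2\ge\frac12\int_\Omega\rho^2|w-Z|^2-\frac49\int_V\rho^2|w-Y|^2\\
+\pi n\log\frac r{\ep M}+\frac12(n'-n)\lep-C\eta+o(n^2).
\end{multline*}
Since $|w-Y|^2\le\frac{81}{80}|w-Z|^2+81|\nabla H|^2$, the first two terms on the right add up to at least $\frac1{20}\int_\Omega\rho^2|w-Z|^2+o(n^2)$.

It remains to absorb $\eta$ and $\log M$. From $r\to0$ and \eqref{H}, and from $\log x\le x$ with $x=M/(2\pi n)$, we get
\[
C\eta\le\frac14\int_\Omega(h-H)^2+o(n^2),\qquad\pi n\log M\le\frac M2+\pi n\log(2\pi n)=\frac12F_\ep(|u|)+o(n^2).
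\]
Also $\pi n\log(\ell/r)=\frac\pi2n\log n=o(n^2)$ and $\frac12F_\ep(|u|)\ge\frac14\int_\Omega|\nabla\rho|^2$. Using \eqref{polar}, we conclude that
\begin{multline}\label{step2}
F_\ep(|u|)+W(H)\ge\frac1{20}\int_\Omega|\nabla_{A'}u-iuZ|^2+\frac14\int_\Omega(h-H)^2\\
+\pi n\log\frac\ell\ep+\frac12(n'-n)\lep+o(n^2).
\end{multline}
Insert \eqref{replace} and \eqref{step2} into \eqref{split} and apply Lemma \ref{interaction}. In view of \eqref{fep}, this is \eqref{mastereq}.
\end{proof}

\section{Consequences of the upper bounds on $G_\ep$}\label{secend}

We now compare \eqref{mastereq} with the assumed upper bounds. To pass to the Lorentz norm we use the pointwise inequality
\[
\big||\nabla_{A'}u|-|\nabla H|\big|\le|\nabla_{A'}u-iuZ|+\rho|Y|+|1-\rho^2||\nabla H|.
\]
By \eqref{norm}, \eqref{Y}, \eqref{small} and \eqref{H}, it implies
\begin{equation}\label{compare}
\big|\|\nabla_{A'}u\|_{\lti}-\|\nabla H\|_{\lti}\big|\le\|\nabla_{A'}u-iuZ\|_{L^2}+o(n).
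\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The Lorentz bounds.} The bound on $X_\ep$ follows from \eqref{Y} and \eqref{H}. The mass of $m_\ep$ is at most $1$, so (H4), \eqref{mastereq} and \eqref{coercive} give, for small $\ep$,
\[
\frac1n\|\nabla_{A'}u-iuZ\|_{L^2}\le\sqrt{20(C_0+C_\Omega)}\le C_0+C_\Omega+5 .
\]
With \eqref{compare} and \eqref{H} this proves \eqref{lorentz}.

\emph{Compactness.} The same comparison shows that $(n-k)\he$ and $(n'-n)\lep$ are $O(n^2)$, and that $\iint K_\ep\,dm_\ep\,dm_\ep\le C$. By (H2) and (H3), $n-k=o(n)$ and $n'-n=o(n)$. So the mass of $m_\ep$ tends to $1$, and its second moment is bounded by \eqref{coercive}. The family $m_\ep$ is therefore tight, and its limits are probability measures with finite second moment.

Let $\psi$ be $1$-Lipschitz and supported in a fixed ball of $\R^2$. Applying Lemma \ref{charges} to $\psi((\cdot-p)/\ell)$, and recalling that $\he^{-1}\le r\le\ell$, we get
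\[
\Big|\Big\langle\frac{\tilde\mu(u,A)}{2\pi n}-m_\ep,\psi\Big\rangle\Big|\le C\,\frac{1+(n'-n)+(n-k)}n\longrightarrow0
\]
uniformly in $\psi$. Narrow convergence of $m_\ep$ is also uniform over such $\psi$, by the Arzel\`a-Ascoli theorem. Hence $\tilde\mu(u,A)/(2\pi n)$ and $m_\ep$ converge along the same subsequences, and to the same limits.

\emph{The lower bound.} Suppose that $m_\ep\to\mu_*$, and let
\[
K(x,y)=-\log|x-y|+\tfrac12Q(x)+\tfrac12Q(y).
\]
Fix $N>0$. Since $\ell/s\to\infty$ and $q_\ep\to Q/2$ locally uniformly, $\min(K_\ep,N)$ converges locally uniformly to the continuous function $\min(K,N)$. These functions are uniformly bounded, by \eqref{coercive}. Tightness then gives
\[
\liminf_{\ep\to0}\iint K_\ep\,dm_\ep\,dm_\ep\ge\iint\min(K,N)\,d\mu_*\,d\mu_* .
\]
Letting $N\to\infty$, we obtain by monotone convergence
\begin{equation}\label{lsc}
\liminf_{\ep\to0}\ \pi\iint K_\ep\,dm_\ep\,dm_\ep\ge I(\mu_*).
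\end{equation}
In particular $I(\mu_*)$ is finite. Inserting \eqref{lsc} into \eqref{mastereq} proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{mastereq} and \eqref{lsc}, both $\|\nabla_{A'}u-iuZ\|_{L^2}$ and $\|h-H\|_{L^2}$ are now $o(n)$. The tightness of $m_\ep$ and $k/n\to1$ show that $\frac1n\sum_{i\in P}\delta_{a_i}\to\delta_p$. The map $a\mapsto G_a$ is continuous from $D$ into $W_0^{1,1}(\Omega)$, and $\|G_{a_i}-g_i\|_{W^{1,1}}\le Cs$ for $i\in P$. Thus $H/n\to G_p$ in $W_0^{1,1}(\Omega)$, and hence in $L^2(\Omega)$. This proves the first assertion.

By \eqref{compare}, it remains to find the limit of $\|\nabla H\|_{\lti}/n$. The norm \eqref{norm} is lower semicontinuous under $L^1$ convergence, so the lower limit is at least $\|\nabla G_p\|_{\lti}$.

For the upper limit, extend each $G_a$ by zero. The singular parts cancel in $\nabla G_a(a+\cdot)-\nabla G_p(p+\cdot)$, so this difference is bounded uniformly for $a\in D$. It tends to $0$ almost everywhere as $a\to p$, and therefore in $L^2(\R^2)$. Hence the bounded function $a\mapsto\|\nabla G_a\|_{\lti}$ is continuous at $p$, and
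\[
\frac1n\|\nabla H\|_{\lti}\le\frac1n\sum_{i\in P}\|\nabla G_{a_i}\|_{\lti}\longrightarrow\|\nabla G_p\|_{\lti}.\qedhere
\]
\end{proof}

\end{document}
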